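\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The critical case and the optimal constant]{When the sieve works: the critical case and the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi(x;\cP)$ count the integers up to $x$ composed of primes from a set $\cP$. Matom\"aki and Shao showed that $\Psi(x;\cP)$ is at least a constant times its expected size if
\[ \sum_{p\in\cP,\ x^{1/v}<p\le x^{1/u}}\frac1p\ge\frac{1+\eps}{u} \]
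with a fixed $\eps>0$. We prove this for $\eps=0$ and with no restriction on $v$. We also determine the best constant: up to a factor $e^{O(v)}$ as a function of $\eps$ and $v$, and asymptotically when $u\le v^{1/2-\delta}$. The latter result settles a guess of Granville, Koukoulopoulos and Matom\"aki.
\end{abstract}

\maketitle

\section{Introduction}
Let $\cP$ be a set of primes $\le x$, let $\cP^c$ consist of the remaining primes $\le x$, and let $\Psi(x;\cP)$ be the number of $n\le x$ with no prime factor in $\cP^c$. The ratio
\[ R(x;\cP):=\frac{\Psi(x;\cP)}{x}\prod_{p\in\cP^c}\Big(1-\frac1p\Big)^{-1} \]
compares this number with the prediction of the sieve. It is bounded above, but it can be very small. For the primes up to $x^{1/w}$ it tends to $w\rho(w)=w^{-w(1+o(1))}$, where $\rho$ is Dickman's function. Hildebrand \cite{Hi} proved that this example is extremal for a given value of the product.

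Granville, Koukoulopoulos and Matom\"aki \cite{GKM} proposed that a lower bound for $R(x;\cP)$ should follow from a condition on the large primes alone, of the form
\begin{equation}\label{hyp}
\sum_{\substack{p\in\cP\\ x^{1/v}<p\le x^{1/u}}}\frac1p\ \ge\ \kappa:=\frac{1+\eps}{u}.
\end{equation}
They obtained $R(x;\cP)\gg v^{-O(v)}$ when $\eps$ is a large constant, and showed that no fixed $\eps<0$ suffices. Matom\"aki and Shao \cite{MS} proved that $R(x;\cP)\gg_{\eps,v}1$ for each fixed $\eps>0$, in the range $v\le\log x/(1000\log\log x)$. The constant stated in \cite{MS} is $v^{-v(1+o_\eps(1))}$, or $v^{-e^{-1/u}v(1+o_\eps(1))}$ for fixed $u$ (see however Remark~\ref{rem}). Its dependence on $\eps$ comes from the arithmetic removal lemma.

We show that $\eps$ is not needed at all, and we find the true size of the constant.

\begin{theorem}\label{th1}
There are absolute constants $c,C_0>0$ with the following property. Let $x\ge2$, $0\le\eps\le1$ and $1\le u\le v$, and suppose that \eqref{hyp} holds. Then
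\begin{equation}\label{b1}
R(x;\cP)\ge\Big(\frac{c\,(\eps+1/v)}{v^2}\Big)^{v}.
\end{equation}
If $v\ge C_0u$, then moreover
\begin{equation}\label{b2}
R(x;\cP)\ge\Big(\frac{c}{v(u+\log v)}\Big)^{ve^{-\kappa}}.
\end{equation}
\end{theorem}

When $u$ is not too large we obtain the best constant asymptotically. For $1<w<v$, let $\sigma>0$ solve $e^{\sigma/w}-e^{\sigma/v}=\sigma$, and put
\[ \cA(v,w):=e^{\gamma}\sqrt{\frac{w}{2\pi}}\,\exp\Big(-\sigma+\int_{1/v}^{1/w}\frac{e^{\sigma t}-1}{t}\,dt\Big), \]
where $\gamma$ is Euler's constant.

\begin{theorem}\label{th2}
Fix $\delta\in(0,1/2)$. Suppose that \eqref{hyp} holds with $x\ge100$, $0\le\eps\le1$, $1\le u\le v^{1/2-\delta}$ and $v\le\log x/(\log\log x)^3$. Put
\begin{equation}\label{wdef}
w=ve^{-\kappa}\max\Big\{1,\frac{v}{u(v-1)}\Big\}.
\end{equation}
Then $R(x;\cP)\ge(1-o_\delta(1))\cA(v,w)$ as $v\to\infty$.
\end{theorem}

All three bounds are sharp for large $v$ (Section~\ref{sharp}). Apart from the value of $c$, the bound \eqref{b2} is attained for every $\eps,u,v$ in its range, and \eqref{b1} is attained for every $\eps,v$ with a suitable $u$. Theorem~\ref{th2} is attained asymptotically, essentially by the primes in $(x^{1/v},x^{1/w}]\cup(x^{1-1/v},x^{1/u}]$. We do not obtain an asymptotic formula for larger $u$.

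In \cite[Remark 1.1]{GKM} it is guessed that for $u=1$ and $v=eV$ the constant is asymptotic to $V\rho(V)$. By de Bruijn's formula (see \cite[Section 2]{HT}),
\[ w\rho(w)\sim e^\gamma\sqrt{\frac w{2\pi}}\,\min_\sigma\,\exp\Big(-\sigma+\int_0^{1/w}\frac{e^{\sigma t}-1}t\,dt\Big). \]
Our $\cA(v,w)$ is the same minimum with the integral starting at $1/v$. For fixed $u$ both minima occur at $\sigma\sim w\log w$, so $\cA(v,w)=w\rho(w)\exp(-w^{w/v+o(1)})$. Hence for each fixed $\eps>0$ the guess is a valid lower bound but far from the truth. For $\eps=0$ it is too large, since the best constant is then $V\rho(V)\exp(-V^{1/e+o(1)})$.

\begin{remark}\label{rem}
The sharpness of \eqref{b2} shows that a constant $v^{-v(1+o_\eps(1))}$ is impossible when $u$ is as large as a power of $v$. The discrepancy arises in Section 2.1 of the arXiv version of \cite{MS}, where ordered $k$-tuples of primes are counted as distinct integers. Inserting the factor $1/k!$ there doubles both exponents and does not affect the qualitative theorem. For fixed $u$, \eqref{b2} improves on the bound as stated in \cite{MS}.
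\end{remark}

As in \cite{GKM,MS}, the problem is one of additive combinatorics. For a finite union of intervals $T\subset(0,\infty)$ write
\[ \mu_T(t)=\frac{1_T(t)}t,\qquad m(T)=\int_T\frac{dt}t,\qquad F_T(s)=\sum_{k\ge2}\frac{\mu_T^{*k}(s)}{k!}, \]
where $*$ is additive convolution. In Section~\ref{red} we deduce Theorem~\ref{th1} from the following statement.

\begin{proposition}\label{pF}
Let $0\le\eps\le1$ and $1\le u\le v$, and let $T\subseteq(1/v,1/u]$ satisfy $m(T)\ge\kappa=(1+\eps)/u$. Then for
\begin{equation}\label{srange}
1-10^{-4}v^{-2}\le s\le1,
\end{equation}
the bounds of Theorem~\ref{th1} hold with $F_T(s)$ in place of $R(x;\cP)$.
\end{proposition}

This is a quantitative form of Bleichenbacher's theorem \cite{Bl}, which says that $1$ is a sum of elements of any open $T\subseteq(0,1/u)$ with $m(T)>1/u$. We use neither that theorem nor a removal lemma. Instead we deform $T$ so that its excess mass grows exponentially, while the number of representations of $1$ grows at a controlled rate (Theorem~\ref{flow}). The deformation is suggested by the proof of Bleichenbacher's theorem given by Lenstra and Pomerance \cite{LP}, which fixes the right endpoints of the intervals, optimizes the left ones, and compares neighbouring intervals. Moving intervals and merging them on contact is familiar from Brascamp, Lieb and Luttinger \cite{BLL}.

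\subsection*{Notation}
Sets of reals are finite unions of intervals $(a,b]$ with $a>0$, and $|T|$ is Lebesgue measure. When we write $T\subseteq(1/v,b]$ we assume $1/v<b\le1$. The letters $c,C$ denote positive absolute constants which may change from line to line.

\section{Reduction to a continuous problem}\label{red}

\subsection{Deduction of Theorem~\ref{th1} from Proposition~\ref{pF}}
Let $\lambda(z)=\exp(\sum_{p\le z}1/p-M)$, where $M$ is Mertens' constant. The intervals $J_p=(\lambda(p)e^{-1/p},\lambda(p)]$ are disjoint and have $m(J_p)=1/p$. With $\cE(z)=Ce^{-c\sqrt{\log z}}$, the prime number theorem gives
\[ |\lambda(z)-\log z|\le\cE(z)\quad(z\ge2),\qquad |t-\log p|\le\cE(p)\quad(t\in J_p). \]

Put $y=x^{1/v}$ and let $y_0$ be a large constant. Since $R(x;\cP)\ge1/x=y^{-v}$ and $e^{-\kappa}>1/10$, we may assume that $y\ge\max\{y_0,v^{1/10}\}$. Define
\[ \cQ=\cP\cap(y,x^{1/u}],\quad N=u\lambda(x^{1/u}),\quad T=\bigcup_{p\in\cQ}J_p/N,\quad v'=N/\lambda(y). \]
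Then $T\subseteq(1/v',1/u]$, $m(T)\ge\kappa$ and $v'=v(1+O(1/\log y))\le2v$. Replacing $v$ by $v'$ changes the bounds \eqref{b1} and \eqref{b2} by a factor $e^{O(v)}$. So, after adjusting $c$ and $C_0$, it suffices to prove the next lemma.

\begin{lemma}\label{transfer}
If $F_T(s)\ge D$ for $1-10^{-5}v^{-2}\le s\le1$, then $R(x;\cP)\ge e^{-O(v)}D$.
\end{lemma}

\begin{proof}
Let $X=\exp(10^{-6}N/v^2)\le y$ and fix an integer $a\le X$. Let $\mathcal N$ be the set of products $n=p_1\cdots p_k$ of primes in $\cQ$ for which some $t_i\in J_{p_i}$ satisfy
\[ 1/v\le N-\log a-(t_1+\dots+t_k)\le2/v. \]
Each $n$ arises from at most $k!$ tuples, so $\sum_{n\in\mathcal N}1/n\ge D/(vN)$. Also $k\le2v$ and $|N-\log x|\le u\cE(x^{1/u})$. Hence $n=e^{O(v)}x/a$, and $|\mathcal N|\ge e^{-O(v)}Dx/(a\log x)$.

Some $n\in\mathcal N$ may exceed $x/a$. If $n$ has prime factors greater than $e^v$, then the sum of their logarithms is at most
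\[ \log(x/a)-1/v+3v\cE(\max\{e^v,y_0\})\le\log(x/a). \]
We can therefore remove prime factors $\le e^v$ from $n$, one at a time, until what remains is at most $x/a$. The product removed is at most $e^{O(v)}$, so the resulting map is at most $e^{O(v)}$-to-one. Thus $\Psi(x/a;\cQ)\ge e^{-O(v)}Dx/(a\log x)$.

Now sum over the $a\le X$ composed of primes in $\cP$. Every integer up to $X$ is such an $a$ times a product of primes in $\cP^c$. Hence $\sum_a1/a\ge\log X\prod_{p\in\cP^c}(1-1/p)$, as in \cite[Lemma 2.1]{GKM}, and the lemma follows.
\end{proof}

\subsection{Reduction of Theorem~\ref{th2}}
Here we need a more precise statement.

\begin{proposition}\label{pFstar}
Let $\delta,\eps,u,v,w$ be as in Theorem~\ref{th2}, with $v$ large. Let $T\subseteq(1/v,1]$ satisfy $m(T\cap(0,1/u])\ge\kappa$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $F_{T\cap(0,1/u]}(s)\ge w^{-w/2}$ for all $s$ in the range \eqref{srange};
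\item[(b)] $e^{\gamma-m(T)}F_T(s)\ge(1-o_\delta(1))\cA(v,w)$ for all $s\in[1-(\log v)/v,1]$.
\end{enumerate}
\end{proposition}

We first record some properties of $\cA$. For a set $S$ and $s>0$ let
\[ \Gamma_S(s)=\min_{\sigma\in\mathbb R}\Big(\int_Se^{\sigma t}\frac{dt}t-\sigma s\Big). \]
The minimum occurs at the solution $\sigma=\sigma_S(s)$ of $\int_Se^{\sigma t}dt=s$. Let $I=(1/v,1/w]$, where $w$ is large and $w^{-1/2}\le m(I)\le3$. For $1/2\le s\le1$ we have
\begin{equation}\label{sigma}
\log\frac w{m(I)}-1\le\frac{\sigma_I(s)}w\le\log\Big(\frac w{m(I)}+w\log w\Big)+O(1).
\end{equation}
The lower bound uses $|I|\le m(I)/w$. For the upper bound, restrict the integral to $t\ge e^{-r}/w$ with $r=\min\{m(I),1/\log w\}$. Furthermore
\begin{equation}\label{Asize}
\cA(v,w)=e^{\gamma-m(I)}\sqrt{\frac w{2\pi}}\,e^{\Gamma_I(1)}=e^{-\sigma_I(1)+O(w)},
\end{equation}
and, with $\sigma=\sigma_I(s)$,
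\begin{equation}\label{deriv}
\frac{\partial\Gamma_I}{\partial s}=-\sigma,\qquad\frac{\partial\Gamma_I}{\partial\log w}=-e^{\sigma/w},\qquad\frac{\partial\Gamma_I}{\partial\log v}=e^{\sigma/v}.
\end{equation}

\begin{proof}[Proof that Proposition~\ref{pFstar} implies Theorem~\ref{th2}]
Keep $y,N,v'$ as above. Now $\cE(y)\ll(\log x)^{-10}$, so by \eqref{sigma}--\eqref{deriv} replacing $v$ by $v'$ changes $\cA(v,w)$ by a factor $1+o(1)$. Let $\cQ'=\cP\cap(y,x]$, and apply the proposition to $T'=(0,1]\cap\bigcup_{p\in\cQ'}J_p/N$. In case (a), Lemma~\ref{transfer} gives more than we need.

In case (b), let $a\le y^{(\log v)/2}$ and define $s_a$ by $x^{s_a}=(1-1/\log x)x/a$. If $p_i\in\cQ'$ and some $t_i\in J_{p_i}/N$ have sum $s\le1$, then $p_1\cdots p_k=x^s(1+O((\log x)^{-8}))$. Hence
\[ \Psi(x/a;\cQ')\ge(1-o(1))\int_0^{s_a}x^sF_{T'}(s)\,ds\ge(1-o(1))\frac{e^{m(T')-\gamma}\cA(v,w)\,x}{a\log x}. \]
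Give each integer $a$ composed of primes in $\cP\cap[1,y]$ the weight $1/a$. The mean of $\log a$ is then $O(\log y)$, so those with $a\le y^{(\log v)/2}$ carry a proportion $1-o(1)$ of the total weight. Since $e^{m(T')}\sim\prod_{p\in\cQ'}(1-1/p)^{-1}$, summing over $a$ gives
\[ \frac{\Psi(x;\cP)}x\ge(1-o(1))\cA(v,w)\frac{e^{-\gamma}}{\log x}\prod_{p\in\cP}\Big(1-\frac1p\Big)^{-1}. \]
Mertens' theorem completes the proof.
\end{proof}

\subsection{The bounds are attained}\label{sharp}
Fix $T\subseteq(1/v,1]$ and let $\cP$ consist of the primes $p\le x/\log x$ with $\log p/\log x\in T$. By the prime number theorem, $\sum_{p\in\cP}1/p\to m(T)$ and $R(x;\cP)\to e^{\gamma-m(T)}F_T(1)$ as $x\to\infty$. When $m(T)=\kappa$ we lengthen the first interval of $T$ by $o(1)$ to secure \eqref{hyp}. This does not change the limit.

For \eqref{b1}, take $u=\lfloor v\rfloor-3$, $\theta=\eps+3/u$ and $T=(1/(u+1+\theta),1/u]$. Then $m(T)>\kappa$. Only $k\in\{u+1,u+2\}$ contribute to $F_T(1)$, and for these $1-k\inf T\le\theta/u$. Hence
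\[ F_T(1)\le\sum_{k=u+1}^{u+2}\frac{v^k}{k!}\cdot\frac{(\theta/u)^{k-1}}{(k-1)!}\le\Big(\frac{C(\eps+1/v)}{v^2}\Big)^v. \]

For \eqref{b2}, take $T=(1/v,1/w]$ with $w=ve^{-\kappa}$, and $\sigma=w\log(w(u+\log w))$. Then $\int_Te^{\sigma t}dt/t\le\min\{\kappa,v/\sigma\}e^{\sigma/w}\ll w$. By \eqref{rec} below and Rankin's trick,
\[ F_T(1)\le\int_{1-1/w}^\infty(F_T+\mu_T)\le e^{-\sigma(1-1/w)+O(w)}\le\Big(\frac C{v(u+\log v)}\Big)^w. \]

For Theorem~\ref{th2}, take $w$ from \eqref{wdef}, $I=(1/v,1/w]$ and $T=I\cup(1-1/v,1/u]$, the second interval being possibly empty. Sets of this shape appear in \cite[Section 1]{GKM}. We have $m(T)=\kappa=m(I)+o(1)$ and $F_T(1)=F_I(1)$. By \eqref{sigma}, $\sigma_I(1)/w\to\infty$, so $\int_Ite^{\sigma_I(1)t}dt\sim1/w$. Lemma~\ref{llt} below now gives $e^{\gamma-m(T)}F_T(1)\sim\cA(v,w)$.

\section{Proving Propositions~\ref{pF} and~\ref{pFstar}: an outline}

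In Section~\ref{tools} we state five lower bounds for $F_T(1)$, which are proved in Sections~\ref{sflow}--\ref{scrit}. In Sections~\ref{dedstar} and~\ref{dedF} we deduce the two propositions from them.

\subsection{Lower bounds for $F_T$}\label{tools}
Let $F_T(s;z)=\sum_{k\ge2}z^k\mu_T^{*k}(s)/k!$, and let $0<s,z\le1$. We shall freely use that $F_T(s)=s^{-1}F_{T/s}(1)$, and that $F_T(s;z)\ge z^{sv}F_T(s)$ if $T\subseteq(1/v,1]$. By symmetry $s\mu_T^{*k}(s)=k\int_T\mu_T^{*(k-1)}(s-t)\,dt$, whence
\begin{equation}\label{rec}
sF_T(s;z)=z\int_T\big(F_T(s-t;z)+z\mu_T(s-t)\big)\,dt.
\end{equation}
We also have
\begin{equation}\label{leb}
F_T(s)\ge1_T^{*k}(s)\quad(k\ge2),\qquad 1_{(t-h,t+h]}^{*k}(kt)\ge\frac{(2h)^{k-1}}k\quad(k\ge1).
\end{equation}
The first holds because $t_1\cdots t_k\le k^{-k}$ when $\sum t_i\le1$. The second holds because a convolution of indicators of intervals is symmetric and unimodal.

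\begin{lemma}\label{step}
Let $B\subseteq T\cap(a,h]$ and $0<r\le\min\{1,z|B|\}$. If $F_T(s;z)\ge Dr^{s/a}$ for $s\in[L,L+h]$, then the same holds for $s\in[L,1]$.
\end{lemma}

\begin{proof}
Use induction on $\lceil s/a\rceil$. For $L+h<s\le1$, \eqref{rec} gives $F_T(s;z)\ge z|B|Dr^{(s-a)/a}\ge Dr^{s/a}$.
\end{proof}

The first bound is crude, but it holds slightly below the critical mass.

\begin{proposition}\label{crude}
If $T\subseteq(1/v,b]$ and $m(T)\ge b-1/(8v^2)$, then $F_T(1)\ge(2v)^{-Cv}$.
\end{proposition}

\begin{proposition}\label{super}
If $T\subseteq(1/v,b]$ and $m(T)\ge2b$, then $F_T(1)\ge(c/v^2)^v$.
\end{proposition}

\begin{corollary}\label{cor}
Let $B\subseteq(1/y,a]$ and $m(B)\ge\alpha$, where $0<\alpha\le1$ and $L:=2a/\alpha\le1/2$. Then for $L\le s\le1$,
\[ F_B(s)\ge(c/y^2)^{sy}\qquad\text{and}\qquad F_B(s)\ge(\alpha y)^{-2Ly}(c\alpha/y)^{sy}. \]
\end{corollary}

\begin{proof}
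The first bound follows from Proposition~\ref{super} applied to $B/s$. As $\alpha y\ge1$, it implies the second on $[L,2L]$. Lemma~\ref{step} with $r=c\alpha/y$ extends this to $[L,1]$.
\end{proof}

The next two results distinguish cases according to how much of $T$ lies near its lower limit. From now on $\eta=10^{-8}$.

\begin{proposition}\label{spread}
Let $T\subseteq(1/v,b]$, with $bv$ larger than an absolute constant. If $m(T)\ge b-1/(8v^2)$ and $m(T\cap(0,1000/v])\le\eta b$, then $F_T(1)\ge v^{-v/10}$.
\end{proposition}

\begin{proposition}\label{conc}
Fix $\delta\in(0,1/2)$. Let $w^{-1/2+\delta}\le\kappa\le2$ and $v=we^\kappa$, and put $b=\min\{1-1/v,\kappa+1/10\}$. Suppose that $T\subseteq(1/v,1]$ satisfies
\[ m(T\cap(0,b])\ge\kappa,\qquad m\big(T\cap(e^{-\min\{\kappa,1\}}/w,\,2000/w]\big)\ge\eta\kappa/4. \]
Then $e^{\gamma-m(T)}F_T(1)\ge(1-o_\delta(1))\cA(v,w)$ as $w\to\infty$.
\end{proposition}

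\begin{proposition}\label{crit}
Let $T\subseteq(1/v,b]$, with $v$ large and $bv\le2C_0$. If $0\le\eps\le1$ and $m(T)\ge(1+\eps)b-1/(1000v^2)$, then $F_T(1)\ge(c(\eps+1/v)/v^2)^v$.
\end{proposition}

To pass from the point $1$ to a point $s\le1$, put $T_{[s]}=(T/s)\cap(0,1]$. Then $F_T(s)\ge F_{T_{[s]}}(1)$, and $m(T_{[s]}\cap(0,t])\le m(T\cap(0,t])$ for all $t$. If $T\subseteq(1/v,b]$, $m(T)\ge(1+\eps)b$ and $s$ satisfies \eqref{srange}, then with $b'=\min\{1,b/s\}$ we have
\begin{equation}\label{resc}
T_{[s]}\subseteq(1/v,b'],\qquad m(T_{[s]})\ge(1+\eps)b'-1/(1000v^2).
\end{equation}

\subsection{Proof of Proposition~\ref{pFstar}, assuming these bounds}\label{dedstar}
Let $b=\min\{\kappa,1\}$, $v_1=ve^{b-\kappa}\le ew$ and $T'=T\cap(1/v_1,1/u]$. Then $T'\subseteq(1/v_1,b]$ and $m(T')\ge b$. If $m(T'\cap(0,1000/v_1])\le\eta b$, then (a) follows from \eqref{resc} and Proposition~\ref{spread}.

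Otherwise let $1-(\log v)/v\le s\le1$. Put $w(s)=w$ if $u\ge1.1$, and $w(s)=w(1-1/v)/(s-1/v)$ if $u<1.1$. By \eqref{wdef},
\[ m\big(T\cap(0,\min\{1/u,s-1/v\}]\big)\ge\log\frac v{w(s)}=\kappa+O\Big(\frac{\log v}v\Big). \]
Since $b\ge\kappa/2$ and $(\log v)/v=o(\kappa)$, Proposition~\ref{conc} applies to $T_{[s]}$ with parameters $sv$, $sw(s)$ and $\delta/2$. By \eqref{Asize} it gives
\[ e^{\gamma-m(T)}F_T(s)\ge(1-o(1))\cA(v,w)e^{\psi(s)-\psi(1)},\qquad\psi(s):=\Gamma_{(1/v,1/w(s)]}(s). \]
If $u\ge1.1$ then $\psi$ is decreasing. If $u<1.1$ then $\kappa>0.9$. In that case \eqref{deriv}, the relation $e^{\sigma/w(s)}-e^{\sigma/v}=\sigma s$ and \eqref{sigma} give
\[ \psi'(s)=-\sigma+\frac{e^{\sigma/w(s)}}{s-1/v}=\frac{\sigma/v+e^{\sigma/v}}{s-1/v}\le w^{1/2}. \]
In both cases $\psi(s)\ge\psi(1)-o(1)$, which proves (b). \qed

\subsection{Proof of Proposition~\ref{pF}, assuming these bounds}\label{dedF}
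Let $v\ge C_0u$. If $u\le\log v$, then \eqref{b2} follows from Proposition~\ref{pFstar}, \eqref{sigma} and \eqref{Asize}. Suppose that $u>\log v$. By Proposition~\ref{spread} with $b=1/u$ and \eqref{resc}, we may assume that $m(T\cap(0,1000/v])\ge\alpha:=\eta/u$. Apply Corollary~\ref{cor} with $y=v$ and $L=2000/(\alpha v)$. As $L\log(\alpha v)\ll1$, it gives $F_T(s)\ge(c/(uv))^v$. This implies \eqref{b2}, because $v-ve^{-\kappa}\le2v/\log v$.

The bound \eqref{b1} follows from \eqref{b2} when $v\ge C_0u$. When $v<C_0u$, it follows from \eqref{resc} together with Proposition~\ref{crude} for bounded $v$ and Proposition~\ref{crit} for large $v$. \qed

\section{The flow argument}\label{sflow}

Let $T$ have components $I_j=(a_j,b_j]$, where $0<a_1<b_1<a_2<\dots<b_n\le1$. Fix a number $b_0\in[0,a_1)$; we take $b_0=0$ unless we say otherwise. Put $\ell_j=b_j-a_j$ and $d_j=b_j-b_{j-1}$. Keep the right endpoints fixed, and let the left endpoints move with time $\tau$ according to
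\begin{equation}\label{ode}
\frac d{d\tau}m(I_j)=m(I_j)-\log(1+d_j).
\end{equation}
Delete an interval when it shrinks to a point, and merge two intervals when they meet. After such an event, relabel the components, recompute the $d_j$ and continue. There are at most $n$ events. Let $T_\tau$ be the set at time $\tau$, and let $\omega_\tau=\sum_jb_j^{-1}1_{I_j}$, summed over its components. Note that the extremal sets $\bigcup_j(\frac j{N+1},\frac jN]$ for Bleichenbacher's theorem are stationary.

\begin{theorem}\label{flow}
Suppose that $b_0=0$, or that $\max_j\ell_j/a_j\le d_1$ at all times before $\tau$. Then
\[ F_T(1)\ge\sum_{k\ge2}\frac{e^{-2k\tau}}{k!}\,\omega_\tau^{*k}(1). \]
\end{theorem}

\begin{proof}
Put $\Phi_k=\omega_\tau^{*k}(1)$ for $k\ge2$, and $\Phi_1=0$. On a bounded time interval only finitely many $\Phi_k$ are non-zero. They are absolutely continuous between events, and $\omega_\tau$ does not increase at an event. We shall prove that, almost everywhere,
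\begin{equation}\label{diff}
\dot\Phi_k\le(2k-3)\Phi_k+k\Phi_{k-1}.
\end{equation}
The derivative of the sum in the theorem is then at most $e^{-2\tau}-3$ times the sum. So the sum is non-increasing, and the theorem follows from $\omega_0\le\mu_T$.

Let $g(t)=t/(1+t)$, which is increasing and subadditive on $[0,\infty)$. By \eqref{ode} and $\log t\le t-1$,
\begin{equation}\label{speed}
-\dot a_j=a_j\log\frac{b_j}{a_j(1+d_j)}\le\frac{b_j}{1+d_j}-a_j=\ell_j-b_jg(d_j).
\end{equation}

\emph{A single box.} Consider an ordered $k$-tuple of components, with repetitions allowed. In this paragraph we index their data by $i=1,\dots,k$. Let $V$ be the convolution of their indicators at $1$, so that $\Phi_k$ is the sum of $V/(b_1\cdots b_k)$ over all tuples. Let $H_i(t)$ be the convolution of all but the $i$th indicator at $1-t$. Put $E=\sum_ib_i-1$, and $y_S=\sum_{i\in S}\ell_i-E$ for $S\subseteq\{1,\dots,k\}$. With the convention $y_+^0=1_{y>0}$, inclusion-exclusion gives
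\[ V=\sum_S(-1)^{k-|S|}\frac{(y_S)_+^{k-1}}{(k-1)!},\qquad H_i(a_i)=\sum_{S\ni i}(-1)^{k-|S|}\frac{(y_S)_+^{k-2}}{(k-2)!}. \]
Let $D$ be the second sum extended over all $S$. Then $D=H_i(a_i)-H_i(b_i)$ for every $i$, and
\[ (k-1)V=\sum_i\ell_iH_i(a_i)-ED,\qquad\dot V=-\sum_i\dot a_iH_i(a_i)\quad\text{a.e.} \]
Using \eqref{speed} and $E=\sum_ib_ig(E)$, we obtain
\begin{equation}\label{box}
\dot V\le(k-1)V+\sum_ib_i\Big\{g(E)\big(H_i(a_i)-H_i(b_i)\big)-g(d_i)H_i(a_i)\Big\}.
\end{equation}

\emph{Summing over one coordinate.} When we divide \eqref{box} by $b_1\cdots b_k$, the factor $b_i$ cancels. Fix $i$ and the other $k-1$ components, and let the $i$th component run through $I_1,\dots,I_n$. Then $H=H_i$ is fixed. If $[P,Q]$ is its support, the tuple with $i$th component $I_j$ has $E=b_j-P$ and $V=\int_{I_j}H$. Define the linear functional
\[ \Sigma(f)=\sum_{j=1}^n\Big\{g(b_j-P)\big(f(a_j)-f(b_j)\big)-g(d_j)f(a_j)\Big\}. \]
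We claim that
\begin{equation}\label{line}
\Sigma(H)\le(k-2)\sum_j\frac1{1+b_j-P}\int_{I_j}H+1_{k\ge3}H(0).
\end{equation}
Granting this, sum over $i$ and over the other components. The first term contributes $(k-2)\Phi_k$, because $\sum_ib_i/(1+E)=1$ for each tuple. The second contributes $k\Phi_{k-1}$. This gives \eqref{diff}.

To prove \eqref{line} we decompose $H$ into layers. For $0\le r<(Q-P)/2$ put $p=P+r$ and $q=Q-r$. We show that
\begin{equation}\label{layer}
\Sigma(1_{[p,q)})\le\sum_j\frac{r\,1_{I_j}(q)}{1+b_j-P}+1_{p<0<q}.
\end{equation}
A positive term can only come from an index $j$ with $p\le a_j<q\le b_j$. There is at most one such index, and we may assume it exists. Let $l\le j$ be least with $a_l\ge p$. By subadditivity, the indices $l,\dots,j$ contribute at most
\[ G:=g(b_j-P)-g(b_j-b_{l-1}). \]
There are three cases.
\begin{itemize}
\item If $b_{l-1}\le p$, then $G\le g(b_j-P)-g(b_j-p)\le r/(1+b_j-P)$.
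\item If $b_{l-1}>p$ and $l\ge2$, then $a_{l-1}<p<b_{l-1}<q$. So the index $l-1$ contributes $-g(b_{l-1}-P)$, which is at most $-G$ by subadditivity.
\item Let $l=1$ and $b_0>p$. If $b_0=0$, then $p<0<q$ and $G\le1$. If $b_0>0$, note that the left endpoints in the tuple sum to less than $1$, since $a_j<Q$. As $E$ is then less than the sum of the lengths, $b_j-P=E\le\max_{j'}\ell_{j'}/a_{j'}\le d_1\le b_j-b_0$. Hence $G\le0$.
\end{itemize}
This proves \eqref{layer}. If $k=2$, then $H=1_{[P,Q)}$ with $P\ge0$, and \eqref{line} is the case $r=0$. If $k\ge3$, then $H$ is Lipschitz, symmetric and unimodal, so
\[ H=\int_0^{(Q-P)/2}1_{[P+r,Q-r)}\cdot\big(-H'(Q-r)\big)\,dr \]
with a non-negative weight. Moreover $H(Q-r)/r^{k-2}$ is non-increasing in $r$. Indeed it is the volume of the part of a fixed simplex in which each coordinate is at most $1/r$ times the corresponding length. Hence $-rH'(Q-r)\le(k-2)H(Q-r)$, and integrating \eqref{layer} gives \eqref{line}.
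\end{proof}

The next lemma lets us return from $\omega_\tau$ to the weight $1/t$.

\begin{lemma}\label{back}
Under the hypothesis of Theorem~\ref{flow}, let $y\ge1$ and let $S$ be the union of the components of $T_\tau$ whose right endpoints exceed $1/y$. Then either $F_T(1)\ge(ce^{-2\tau}/y^2)^{y+2}$, or
\[ S\subseteq(1/(y+3),1]\qquad\text{and}\qquad F_T(1)\ge(e^{-2\tau}/4)^{y+3}F_S(1). \]
\end{lemma}

\begin{proof}
Suppose that a component $(a,b]$ of $S$ has $1/a-1/b\ge3$. Take the integer $k\in[1/b+1,1/b+2)$, so that $2\le k\le y+2$. The component contains $(1/(k+1),1/(k-1)]$, and $\omega_\tau=1/b\ge k/3$ on it. Theorem~\ref{flow} and \eqref{leb} give $F_T(1)\ge(ce^{-2\tau}/k^2)^k$, which yields the first alternative.

Otherwise each component of $S$ has $1/a<y+3$ and $b/a<1+3b\le4$. Then $\omega_\tau\ge\mu_S/4$, and Theorem~\ref{flow} yields the second alternative.
\end{proof}

\section{Proofs of Propositions~\ref{crude}, \ref{super} and~\ref{spread}}

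Let $T\subseteq(1/v,b]$ and $b_0=0$. At all times $d_1=b_1>1/v$, so $\log(1+d_1)\le d_1-1/(4v^2)$ and $\sum_j\log(1+d_j)\le b-1/(4v^2)$. Summing \eqref{ode} over $j$, we find that
\begin{equation}\label{growth}
m(T_\tau)-b+\frac1{4v^2}\ge e^\tau\Big(m(T)-b+\frac1{4v^2}\Big)
\end{equation}
whenever the right-hand side is positive. The term $1/(4v^2)$ is what allows $\eps=0$.

\begin{proof}[Proof of Proposition~\ref{crude}]
Take $e^\tau=8v^2\log4v$. By \eqref{growth}, $m(T_\tau)>\log4v\ge\log(v+3)$. Hence the first alternative of Lemma~\ref{back} holds with $y=v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{super}]
We prove $F_T(1)\ge(c_1/v^2)^v$ by induction on $\lceil\log_2v\rceil$, for a sufficiently small constant $c_1\le10^{-10}$. Proposition~\ref{crude} covers $v\le100$.

For $v>100$ take $e^\tau=100$, so that $m(T_\tau)\ge101b$. We may assume that the second alternative of Lemma~\ref{back} holds with $y=v$. Put $b'=\min\{b,1/10\}$ and $T'=T_\tau\cap(1/v,b']$. Then
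\[ F_T(1)\ge10^{-5v}F_{T'}(1),\qquad m(T')\ge101b-3/v-10b\ge5b'. \]
For $2/5\le s\le1/2$ the induction hypothesis applies to $T'/s$, and gives $F_{T'}(s)\ge c_1^{v/2}v^{-2sv}$. Since $|T'|\ge v^{-2}$, Lemma~\ref{step} extends this bound to $s=1$, which closes the induction.
\end{proof}

Combining Proposition~\ref{super} with Lemma~\ref{back}, we see that if $T\subseteq(1/v,b]$ then, in the notation of that lemma,
\begin{equation}\label{finish}
m(S)\ge2b\quad\Longrightarrow\quad F_T(1)\ge(ce^{-2\tau}/y^2)^{y+3}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{spread}]
Run the flow until $B=T_\tau\cap(0,1000/v]$ first has $m(B)=\eta b$. The part of $T_\tau$ below $1/v$ is either empty or a single interval ending at $1/v$. So up to this time $T_\tau\subseteq(1/(2v),b]$ and $m(T_\tau)\le\log2v$. By \eqref{growth} we therefore stop with $e^\tau\le8v^2\log2v$. Since $\omega_\tau\ge\mu_{T_\tau}/(2v)$, Theorem~\ref{flow} gives
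\[ F_T(1)\ge F_{T_\tau}(1;z),\qquad z=v^{-6}. \]
As $bv$ is large, Corollary~\ref{cor} with $y=2v$ gives
\begin{equation}\label{corrector}
F_B(s;z)\ge v^{-17sv}\qquad(\eta\le s\le1).
\end{equation}

Let $h=10^{-3}$. If $m(T_\tau\cap(1000/v,h])\ge\eta b$, apply Lemma~\ref{step} to this set with $L=h$ and $r=v^{-8}$. It gives $F_{T_\tau}(1;z)\ge v^{-34hv-8v/1000}$, which suffices.

Otherwise $T'=T_\tau\cap(h,b]$ has $m(T')\ge(1-3\eta)b$. For $1-2\eta\le s\le1-\eta$, the set $T'_{[s]}$ lies in $(h,b']$ with $b'=\min\{1,b/s\}$, and $m(T'_{[s]})\ge b'-9\eta\ge b'-h^2/8$. So $F_{T'}(s)\gg1$ by Proposition~\ref{crude}. The sets $T'$ and $B$ are disjoint, so by \eqref{corrector}
\[ F_{T_\tau}(1;z)\ge\int_{1-2\eta}^{1-\eta}F_{T'}(s;z)F_B(1-s;z)\,ds\gg z^{1000}v^{-34\eta v}. \]
This again suffices.
\end{proof}

\section{Proof of Proposition~\ref{conc}}

We begin with a local limit theorem. Its proof is the usual saddle-point argument for smooth numbers (see \cite{HT}), applied to an arbitrary set.

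\begin{lemma}\label{llt}
Fix $\delta\in(0,1/2)$. Let $S\subseteq(1/(8w),2/w]$, $1/2\le s\le1$ and $\sigma=\sigma_S(s)$. Suppose that $e^{\sigma t}\le w^{3/2-\delta}$ on $S$. Then, uniformly as $w\to\infty$,
\[ F_S(s)\sim(2\pi W)^{-1/2}e^{\Gamma_S(s)},\qquad W:=\int_Ste^{\sigma t}dt. \]
\end{lemma}

\begin{proof}
Let $\phi(\xi)=\int_Se^{(\sigma+i\xi)t}dt/t$. Then $\phi(0)\asymp w$, $W\asymp1/w$ and $\Gamma_S(s)=\phi(0)-\sigma s$. By Fourier inversion,
\[ e^{\sigma s}F_S(s)=\frac1{2\pi}\int_{\mathbb R}\big(e^{\phi(\xi)}-1-\phi(\xi)\big)e^{-i\xi s}d\xi. \]
For $|\xi|\le w$ we have $\phi(\xi)=\phi(0)+i\xi s-W\xi^2/2+O(|\xi|^3/w^2)$ and $\Re\phi(\xi)\le\phi(0)-c\xi^2/w$. So this range contributes $(1+o(1))(2\pi W)^{-1/2}e^{\phi(0)}$.

Let $|\xi|>w$ and $\alpha=cw^{-1/2+\delta}$. The $t\le2/w$ for which $\xi t$ is within $\alpha$ of $2\pi\mathbb Z$ form a set of measure $O(\alpha/w)$. They therefore contribute at most $1/4$ to $\int_Se^{\sigma t}dt=s$. Hence $\phi(0)-\Re\phi(\xi)\gg w\alpha^2\gg w^{2\delta}$. Finally, $|e^\phi-1-\phi|\le|\phi|^2\max\{1,e^{\Re\phi}\}$, and $\int|\phi|^2\le w^{O(1)}$ by Plancherel's theorem. So this range is negligible.
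\end{proof}

Now let $T$ be as in Proposition~\ref{conc}. Fix $0<\theta<\delta/4$, and put
\[ K=1+\theta,\qquad\Xi=\log(w/\kappa),\qquad h=1/\log w,\qquad L=16000/(\eta\kappa w). \]
We prove the proposition with an extra factor $K^{-3/2}$, which suffices as $\theta$ is arbitrary. By \eqref{sigma} and \eqref{Asize}, $\log\cA(v,w)\sim-w\Xi$. Also $m(T)\le\log v$. So we are done as soon as $\log F_T(1)\ge-(1-c')w\Xi$ for some $c'=c'(\theta)>0$. In that case we say that $F_T(1)$ is \emph{large}.

\subsection{Large elements}
Let $\beta=m(T\cap(h,1])$. We claim that, uniformly for $L\le s\le1$,
\begin{equation}\label{rough}
\log F_T(s)\ge-\big(se^{\min\{\beta,1\}}+o(1)\big)w\Xi.
\end{equation}
Corollary~\ref{cor} and the second hypothesis on $T$ give this with $\kappa$ in place of $\beta$. That proves the claim unless $\beta+h\kappa<\min\{\kappa,1\}$. In the remaining case $B=T\cap(e^{-\beta-h\kappa}/w,h]$ has $m(B)\ge h\kappa$. We already know that $F_T\ge e^{-o(w\Xi)}$ on $[L,L+h]$, so \eqref{rough} follows from Lemma~\ref{step} with $r=h\kappa/(ew)$.

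Cut $(h,1-L]$ into four intervals at the points $1/3$, $(1-L)/2$ and $2/3$. Call an interval occupied if it meets $T$ in measure at least $w^{-11}$. Suppose that the first, second or fourth is occupied. Starting from $1$ and repeatedly subtracting elements of that interval, we reach $[L,L+1/3]$ in at most $1/h$ steps. By \eqref{rec} and \eqref{rough}, $\log F_T(1)\ge-(e/3+o(1))w\Xi$. If only the third is occupied, then $e^\beta\le4/3+o(1)$, and one step reaches $[1/3,(1+L)/2]$. Then $\log F_T(1)\ge-(2/3+o(1))w\Xi$. In both cases $F_T(1)$ is large. So we may assume that $|T\cap(h,1-L]|\le4w^{-11}$.

Next put
\[ T_0=T\cap(0,K/w],\quad T_1=T\cap(K/w,h],\quad\beta_1=m(T_1),\quad\beta_2=m(T\cap(1-L,b]). \]
If $\beta_1\ge\kappa w^{-\theta/2}$, then Lemma~\ref{step} with $B=T_1$ gives $\log F_T(1)\ge-(\frac{1+\theta/2}{1+\theta}+o(1))w\Xi$. So we may assume that $\beta_1<\kappa w^{-\theta/2}$. Also $\beta_2=0$ unless $\kappa\ge0.8$, in which case $\beta_2\ll1/w$. With $\beta'=\beta_1+\beta_2+w^{-10}=o(h\kappa)$, we now have
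\begin{equation}\label{masses}
m(T_0)\ge\kappa-\beta',\qquad m(T)\le\kappa+\log K+o(1).
\end{equation}

\subsection{Comparison with an interval}
Let $I=(1/v,1/w]$ and $I'=(1/v,e^{-\beta'}/w]$. Let $1/2\le s\le1$ and $\sigma=\sigma_{T_0}(s)$. Since $|T_0|\le K/w$, we have $e^{\sigma/w}\ge w^{0.8}$. Since $m(T_0\cap(e^{-h\kappa}/w,1])\ge h\kappa/2$, we have $\sigma\le(1+o(1))w\Xi$. Thus $e^{\sigma t}\le w^{3/2-\delta/2}$ on $T_0$, and Lemma~\ref{llt} applies with $W\le K/w$.

By \eqref{masses}, $m(T_0\setminus I')\ge m(I'\setminus T_0)$, and $T_0\setminus I'$ lies to the right of $I'$. Hence
\begin{equation}\label{gain}
\Gamma_{T_0}(s)-\Gamma_{I'}(s)\ge\int_{I'\setminus T_0}\big(e^{\sigma\sup I'}-e^{\sigma t}\big)\frac{dt}t\ge0.
\end{equation}
Let $\Delta$ be the minimum of the left-hand side over $s\in[1/2,1]$. Then
\begin{equation}\label{T0}
F_{T_0}(s)\ge(1-o(1))\sqrt{\frac w{2\pi K}}\,e^{\Gamma_{I'}(s)+\Delta}.
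\end{equation}
Put $Q=\exp(\sigma_{I'}(1)/w)=e^{(1+o(1))\Xi}$. Using $\sigma_{I'}(1)$ as a test value in the definition of $\Gamma_I(1)$ gives $\Gamma_{I'}(1)\ge\Gamma_I(1)-\beta'Q$.

We use $T_1$ to recover the loss $\beta_1Q$. Nothing is needed if $\beta_1Q\le w^{-\theta/4}$. Otherwise let $j=\lceil\beta_1Q\rceil=o(w)$, and note that
\[ F_T(1)\ge\sum_{i=1}^j\frac1{i!}\int_{T_1^i}F_{T_0}(1-t_1-\dots-t_i)\frac{dt_1\cdots dt_i}{t_1\cdots t_i}. \]
Draw $t_1,t_2,\dots$ independently with density $\mu_{T_1}/\beta_1$, and stop when their sum first reaches $jK/w$. This takes at most $j$ steps, and the final sum is at most $1/2$. Restrict the $i$th integral to the event that we stop at step $i$. By \eqref{sigma} and \eqref{deriv}, $F_T(1)$ is then at least the right-hand side of \eqref{T0} at $s=1$, multiplied by
\[ (\beta_1/j)^je^{(K-o(1))\Xi j}\ge\big(w^{-\theta/4}e^{(\theta-o(1))\Xi}\big)^j\ge e^{\beta_1Q}. \]
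So in either case
\begin{equation}\label{almost}
F_T(1)\ge(1-o(1))\sqrt{\frac w{2\pi K}}\,e^{\Gamma_I(1)+\Delta-\beta_2Q}.
\end{equation}

\subsection{Elements close to $1$}
By \eqref{Asize}, \eqref{masses} and \eqref{almost}, it remains to show that either $\beta_2Q\le\Delta+o(1)$ or $F_T(1)$ is large. We may assume that $\kappa\ge0.8$, so that $Q=w^{1+o(1)}$ and $\beta_2Q\le w^{o(1)}$. Let $I''=(1/v,0.99/w]$. If $m(I''\setminus T)\ge w^{-1/2}$, then $\Delta\ge w^{1/4}$ by \eqref{gain}, and we are done. So assume that $|I''\setminus T|\le w^{-3/2}$.

Every $s\in(0.99/w,L]$ equals $kt$ with $2\le k\ll1$ and $0.49\le wt\le0.75$. The interval $J=(t-0.04/w,t+0.04/w]$ lies in $I''$, so by \eqref{leb}
\[ F_T(s)\ge|J|^{k-1}/k-k|J\setminus T|\,|J|^{k-2}\ge w^{-O(1)}. \]
Thus $F_T+\mu_T\ge w^{-O(1)}$ on $(1/v,L]$, outside a set of measure at most $w^{-3/2}$. By \eqref{rec}, $F_T(1)\ge w^{-O(1)}(\beta_2/2-w^{-3/2})$. Hence either $F_T(1)$ is large, or $\beta_2\le3w^{-3/2}$ and $\beta_2Q=o(1)$. \qed

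\section{The case $v\ll u$: proof of Proposition~\ref{crit}}\label{scrit}

Put $\theta=\eps+1/v$. We want $F_T(1)\ge(c\theta/v^2)^v$, so factors $v^{O(1)}$ can be ignored.

\subsection{Reduction to a narrow range}
Let $y=3v/4$, and suppose first that
\begin{equation}\label{wide}
m(T\cap(0,t])<(1+\eps/2)t-1/(500v^2)\qquad\text{for all }t\in(1/v,1/y].
\end{equation}
Run the flow until $e^\tau=2000bv/\theta\ll1/\theta$, and let $S$ be as in Lemma~\ref{back}. We claim that $m(S)\ge2b$. If $S=T_\tau$, this follows from \eqref{growth}.

Otherwise $S=T_\tau\cap(t,b]$, where $t\le1/y$ has been a right endpoint throughout. By \eqref{ode}, the quantity $D=m(T_\tau\cap(t,b])-(b-t)$ satisfies $\dot D\ge D$. By \eqref{wide}, its initial value is at least $\eps b/2+1/(1000v^2)\ge\theta/(1000v)$. This proves the claim. Now \eqref{finish} gives $F_T(1)\ge(c\theta^2/v^2)^{3v/4+3}$, which suffices because $\theta\ge1/v$.

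If \eqref{wide} fails at $t$, replace $T$ by $T\cap(0,t]$ and $b$ by $t$. So we may assume that
\begin{equation}\label{narrow}
b\le\frac4{3v},\qquad m(T)\ge(1+\eps/2)b-\frac1{500v^2}.
\end{equation}

\subsection{Creating an interval}
Run the flow with $b_0=1/(100v)$. Stop when some component has $\ell_j/a_j\ge0.99/v$ or when $e^\tau=1000$, whichever happens first. Since $d_1>0.99/v$, Theorem~\ref{flow} applies. Now $\sum_j\log(1+d_j)\le b-b_0$, so $m(T_\tau)$ increases and is at least $e^\tau/(200v)$. If we reach $e^\tau=1000$, then \eqref{finish} with $y=v$ completes the proof.

Otherwise Lemma~\ref{back} with $y=v$ either completes the proof or lets us replace $T$ by $T_\tau$. We may thus assume that $T\subseteq(1/(v+3),b]$ satisfies \eqref{narrow} and contains an interval $(p,q]$ with $1/p-1/q\ge0.74$.

If $(1/q+0.01,1/p-0.01)$ contains an integer $k$, then \eqref{leb} gives $F_T(1)\ge(c/v^2)^k$ and we are done. If not, it lies in some $(k,k+1)$ with $3v/4-1\le k\le v+3$. Let $J^*=(1/(k+1),1/k]$ and $\ell=|J^*|\asymp v^{-2}$. As $v$ is large, $T$ contains an interval
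\[ J=\big(1/(k+1)+\alpha_-\ell,\ 1/k-\alpha_+\ell\big],\qquad\alpha_\pm\ge0,\quad\alpha_++\alpha_-=0.29. \]

\subsection{Using the mass outside $J^*$}
Since $t-\log t$ decreases on $(0,1]$,
\[ b-m(J^*\cap(0,b])\ge1/k-\log(1+1/k)\ge0.499/k^2. \]
So \eqref{narrow} gives $m(T\setminus J^*)\ge\eps b/2+0.49/k^2$. Every element of $T$ exceeds $0.74/k$, and hence $|T\setminus J^*|\ge(\eps/3+0.36/k)\ell$. Discard the points less than $(\alpha_++0.01)\ell/(k-1)$ to the right of $J^*$, and those less than $(\alpha_-+0.01)\ell/k$ to its left. This removes measure at most $0.32\ell/k$. So a set $B\subseteq T$ with $|B|\gg\theta\ell$ remains on one side of $J^*$.

If $B$ lies on the right, put $n=k$, $\alpha=\alpha_++0.01$ and $\xi=(t-1/n)/\ell$. If it lies on the left, put $n=k+1$, $\alpha=\alpha_-+0.01$ and $\xi=(1/n-t)/\ell$. In both cases $\alpha\le0.3$, and $n$ numbers $t_i$ sum to $1$ exactly when their coordinates $\xi_i$ sum to $0$. In this coordinate $J$ has endpoints $-\alpha-0.7$ and $-\alpha+0.01$, while $B\subseteq[\alpha/(n-1),0.34n]$. After discarding at most half of $B$, we may assume that either $\xi\le0.39$ on all of $B$, or $\xi\ge0.39$ on all of $B$.

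Draw $\xi_1,\xi_2,\dots$ independently and uniformly from $B$, and stop at the first $j$ with $Z_j:=\xi_1+\dots+\xi_j\ge\alpha(n-j)$. Then $j\le n-1$, and
\[ 0\le Z_j-\alpha(n-j)\le\xi_j+\alpha\le0.69(n-j). \]
The last inequality is clear if $\xi\le0.39$ on $B$. If $\xi\ge0.39$ on $B$, then $0.39(j-1)\le0.3(n-j+1)$, so $n-j\ge0.56n$, and it follows from $\xi_j\le0.34n$.

Consequently $-Z_j/(n-j)$ lies in $J$, at distance at least $0.01$ from its endpoints. Take the remaining $n-j$ summands from $J$. By \eqref{leb},
\[ F_T(1)\ge1_T^{*n}(1)\ge\min_{1\le j<n}\frac{|B|^j(\ell/50)^{n-j-1}}n\ge\Big(\frac{c\theta}{v^2}\Big)^v. \]
This proves Proposition~\ref{crit}, and completes the proofs of Theorems~\ref{th1} and~\ref{th2}. \qed

\end{document}
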